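# When are multiplicative invariants a semigroup algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a lattice, or more generally on a normal affine monoid $M$. For every commutative ring $k$, we determine exactly when $k[M]^G$ is a semigroup algebra over $k$. This solves a problem posed by Lorenz in 1999. Over $\mathbb Z$ it happens if and only if $G$ acts as a reflection group. Over a field with a nontrivial root of unity there are further examples, and we classify them. We also decide when the quotient of a projective toric variety by a finite group of lattice symmetries is toric, and when the quotient of $(\mathbb C^\times)^n$ by an arbitrary finite group of automorphisms is toric.

## 1. Introduction

Throughout, $k$ is a nonzero commutative ring. A *semigroup algebra* is a $k$-algebra isomorphic to $k[N]$ for some commutative monoid $N$. The isomorphism need not respect any further structure.

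Let $A$ be a lattice and $G\le \mathrm{GL}(A)$ a finite group. An element $g\in G$ is a *reflection* if $g-1$ has rank one.

### Previous results

- If $G$ is generated by reflections, then $k[A]^G$ is a semigroup algebra. This is implicit in Farkas [Fa] and was made explicit by Lorenz [L1, Theorem 3.3], [L2, Theorem 6.1.1].
- Crowley, Gong and Simpson [CGS] extended this to reflection groups acting on normal affine monoids and on projective toric varieties.
- If $k$ is a field whose characteristic does not divide $|G|$, and $G$ acts fixed point freely on $A/A^G$ of rank at least 2, then $k[A]^G$ is not a semigroup algebra [L1, Theorem 4.3].
- Reichstein [R] proved a converse for a different property: over a field, $k[A]^G$ has a finite SAGBI basis if and only if $G$ is generated by reflections.

Lorenz [L1] asked for a characterization of all actions whose invariants are semigroup algebras, and in particular whether they all come from reflection groups. He suggested that actions on semigroup algebras should be the proper setting. The problem is also discussed in [L2, Chapter 10]. I know of no earlier solution.

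### The main theorem

Write $A$ additively and put $V=A\otimes\mathbb R$. Let $\sigma\subseteq V$ be a $G$-stable rational polyhedral cone of full dimension, and let $M=A\cap\sigma$. Every faithful action of a finite group on a normal affine monoid has this form. The classical case is $\sigma=V$, $M=A$.

Let $W\trianglelefteq G$ be the subgroup generated by all reflections in $G$. Fix a closed chamber $C\subseteq V$ of $W$, and put
$$D=\{g\in G: gC=C\},\qquad M_+=M\cap C .$$
Since $W$ permutes its chambers simply transitively, $G=W\rtimes D$. In particular $D\cong G/W$, and $D$ contains no reflections. Let $e$ be the exponent of $D$.

The cone $\sigma\cap C$ has full dimension, because its $W$-translates cover $\sigma$. Let $F$ be its set of facets. For $i\in F$, let $\nu_i\in A^*=\mathrm{Hom}(A,\mathbb Z)$ be the primitive inner normal. This gives a $D$-equivariant map
$$\nu=(\nu_i):A\longrightarrow E:=\mathbb Z^F,\qquad M_+=\nu^{-1}(\mathbb N^F).$$
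Let $A_0\subseteq A$ and $E_0\subseteq E$ be the kernels of $\sum_{d\in D}d$. If $(\varepsilon_i)$ is the standard basis of $E$, then $E_0$ is generated by the differences $\varepsilon_{di}-\varepsilon_i$.

We say that $k$ *has a primitive $n$-th root of unity* if $n\in k^\times$ and the $n$-th cyclotomic polynomial has a root in $k$. For fields this is the usual notion.

**Theorem A.** *The algebra $k[M]^G$ is a semigroup algebra if and only if the following three conditions hold.*

- **(a)** *$D\cong G/W$ is abelian.*
- **(b)** *$\nu$ maps $A_0$ bijectively onto $E_0$.*
- **(c)** *$k$ has a primitive $e$-th root of unity.*

*In that case $k[M]^G\cong k[M']$ for the submonoid $M'\subseteq M_+$ given by (3.2).*

If $\nu$ is injective, then $\nu(A_0)=\nu(A)\cap E_0$. In that case (b) says exactly that $D$ acts trivially on the class group $\mathrm{Cl}(M_+)=\operatorname{coker}\nu$.

**Corollary B.** *$\mathbb Z[M]^G$ is a semigroup algebra if and only if $G$ is generated by reflections. More generally, this equivalence holds over $k$ for all $(M,G)$ if and only if there is no prime $\ell$ for which $k$ has a primitive $\ell$-th root of unity. When it fails, it already fails with $M=A$.*

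For example, let $G=\{\pm1\}^3\rtimes C_3$ act on $\mathbb Z^3$ by sign changes and cyclic shifts. Its reflections generate only $\{\pm1\}^3$. Put $y_j=x_j+x_j^{-1}$ and $z_i=\sum_{j}\omega^{ij}y_j$, where $\omega=\exp(2\pi\sqrt{-1}/3)$. Then
$$\mathbb C[\mathbb Z^3]^G=\mathbb C[y_1,y_2,y_3]^{C_3}=\mathbb C[z_0,\ z_1^3,\ z_1z_2,\ z_2^3]$$
is a semigroup algebra. By Theorem A, the corresponding algebra over $\mathbb R$ is not.

Sections 2–5 prove Theorem A and Corollary B. Section 6 gives an explicit classification for lattices. Sections 7 and 8 treat projective toric varieties and arbitrary finite automorphism groups of $\mathbb C[A]$.

### Results used

Besides standard facts on root systems [Bo] and toric varieties [CLS], we use three theorems.

- **Direct summands** (Hochster [H]). A regular Noetherian ring containing a field is a direct summand, as a module, of every module-finite extension ring.
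- **Purity** [SGA1, X.3.1]. A finite surjective morphism from a normal variety to a smooth variety is étale if it is étale in codimension one.
- **Covers of tori** (Miyanishi, Magid; see [BS, Proposition 1.1(a)]). Over an algebraically closed field, a connected étale Galois cover of a torus, of degree invertible in the field, carries the structure of an isogeny of tori.

We write $x^m$ for the monomial of $m\in M$. Orbit sums of monomials form a basis of the invariants, so $k[M]^G=k\otimes\mathbb Z[M]^G$. Thus forming invariants commutes with every change of base ring.

## 2. Removing the reflections

For a reflection $s\in G$, let $\pm\alpha^\vee\in A^*$ be the two primitive forms vanishing on its fixed hyperplane. Then $s(v)=v-\alpha^\vee(v)\alpha$ for a unique vector $\alpha$. We have $\alpha\in A$, because $\alpha^\vee$ takes the value 1 on $A$.

The vectors $\pm\alpha$ form a $G$-stable reduced root system $\Phi$ in their span $V'$, with Weyl group $W$. We have $V=V^W\oplus V'$. Let $\rho:V\to V^W$ be the projection.

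Let $\Delta$ be the base belonging to $C$. Let $\varpi_\alpha\in V'$, for $\alpha\in\Delta$, be the fundamental weights, and let $P$ be the lattice they span. The group $D$ permutes $\Delta$, and $d\varpi_\alpha=\varpi_{d\alpha}$.

The following is the isomorphism of Lorenz and Crowley–Gong–Simpson. We repeat their construction because we need its equivariance.

**Proposition 2.1.** *There is a $D$-equivariant algebra isomorphism $k[M_+]\to k[M]^W$. Hence $k[M]^G\cong k[M_+]^D$.*

*Proof.* It suffices to treat $k=\mathbb Z$. Work in the group ring of $\rho(A)\oplus P\supseteq A$, and put $o(v)=\sum_{v'\in Wv}x^{v'}$. For $a\in M_+$ define
$$\theta(x^a)=x^{\rho(a)}\prod_{\alpha\in\Delta}o(\varpi_\alpha)^{\alpha^\vee(a)} .$$
This map is multiplicative and $D$-equivariant, and its values are $W$-invariant.

We have $a=\rho(a)+\sum\alpha^\vee(a)\varpi_\alpha$ and $W\varpi_\alpha\subseteq\varpi_\alpha-\mathbb N\Delta$. Therefore
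$$\theta(x^a)=o(a)+\sum_b n_b\,o(b),\qquad n_b\in\mathbb Z,$$
where $b$ runs over the dominant elements of $a-\mathbb N\Delta\subseteq A$ other than $a$.

Every such $b$ lies in the convex hull of $Wa$ (a standard fact; see [CGS, §2]), and this hull is contained in $\sigma$. So there are finitely many such $b$, and all lie in $M_+$. The elements $o(a)$, $a\in M_+$, form a basis of $\mathbb Z[M]^W$. By unitriangularity, so do the elements $\theta(x^a)$. ∎

## 3. The conditions are sufficient

Assume (a), (b) and (c). We diagonalize $D$ in homogeneous coordinates in the sense of Cox [CLS, Chapter 5].

Let $\deg:E\to\mathbb Z^{F/D}$ sum the coordinates over each $D$-orbit. Its kernel is $E_0$. Put $\bar A=A/A_0$. The group $D$ acts trivially on $\bar A$, and $\nu$ induces a map $\bar\nu:\bar A\to\mathbb Z^{F/D}$.

By (b), the map $a\mapsto(\bar a,\nu(a))$ is an isomorphism
$$A\cong\{(b,n)\in\bar A\times E:\ \bar\nu(b)=\deg n\}.$$
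Indeed, its kernel is $A_0\cap\ker\nu=0$. Given $(b,n)$, lift $b$ to $a\in A$. Then $n-\nu(a)\in E_0=\nu(A_0)$, so $a$ can be corrected to a preimage of $(b,n)$.

Grade $k[y]=k[y_i:i\in F]$ by $\deg y_i=\deg\varepsilon_i$, and write $t^b$ for the monomials of $k[\bar A]$. Then $x^m\mapsto t^{\bar m}y^{\nu(m)}$ gives an isomorphism
$$k[M_+]\ \cong\ \bigoplus_{b\in\bar A}t^b\,k[y]_{\bar\nu(b)}\ \subseteq\ k[\bar A][y].\tag{3.1}$$
It is $D$-equivariant if $D$ fixes each $t^b$ and $dy_i=y_{di}$.

Let $O\subseteq F$ be an orbit. Choose $i_O\in O$, with stabilizer $D_O$. By (a) we can choose a bijection $i\mapsto\chi_i$ from $O$ onto
$$\mathrm{Hom}(D/D_O,\mathbb Z/e)\subseteq \mathrm{Hom}(D,\mathbb Z/e).$$
Let $\zeta\in k$ be a root of the $e$-th cyclotomic polynomial. For $i\in O$ set
$$z_i=\sum_{d\in D/D_O}\zeta^{-\chi_i(d)}\,y_{d\,i_O}.$$
Then $dz_i=\zeta^{\chi_i(d)}z_i$.

The orthogonality relations for characters hold in the ring of cyclotomic integers, hence in $k$, and $|O|\in k^\times$. So $y\mapsto z$ is an invertible change of variables that preserves the grading. Consequently the elements $t^{\bar m}z^{\nu(m)}$, $m\in M_+$, form another multiplicative basis of (3.1). They are eigenvectors of $D$.

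Since $\prod_{j=1}^{e-1}(1-\zeta^j)=e$, the element $1-\zeta^j$ is a unit for $j\not\equiv0\pmod e$. The invariants are therefore spanned by the basis elements with trivial character. Thus $k[M]^G\cong k[M']$, where
$$M'=\Big\{m\in M_+:\ \sum_{i\in F}\nu_i(m)\chi_i=0\ \text{ in }\mathrm{Hom}(D,\mathbb Z/e)\Big\}.\tag{3.2}$$

## 4. Necessity over an algebraically closed field

Let $K$ be an algebraically closed field of any characteristic. Put $S=K[M_+]$ and $R=S^D$, and assume that $R=K[N]$ for a monoid $N$.

Since $R$ is a finitely generated normal domain, $N$ is a normal affine monoid [L1, §§1.1–1.2]. Let $L$ be its group of differences. We write the monomials of $K[L]$ as $u^l$, to distinguish them from the $x^a$.

Put $X=\operatorname{Spec}S$ and $Y=\operatorname{Spec}R$, and let $\pi:X\to Y$ be the quotient map. The complement of the torus $\operatorname{Spec}K[A]$ in $X$ is the union of the prime divisors
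$$X_i=\operatorname{Spec}K[M_+\cap\ker\nu_i],\qquad i\in F.$$
We have $\operatorname{div}x^a=\sum_i\nu_i(a)X_i$.

**Lemma 4.1.** *The map $\pi$ is étale in codimension one.*

*Proof.* The quotient map is étale where $D$ acts freely. So it suffices to show that no $d\ne1$ fixes a prime divisor pointwise. Since $d$ is not a reflection, $d-1$ has rank at least 2.

The fixed locus of $d$ in the torus is $\operatorname{Spec}K[A/(d-1)A]$, which has codimension at least 2. If $d$ fixed $X_i$ pointwise, it would fix every element of $M_+\cap\ker\nu_i$. This set spans a hyperplane of $V$, so $d-1$ would have rank at most 1. ∎

The next lemma excludes the modular case. Its trace argument is modelled on the one used for $F$-regular singularities in [CST].

**Lemma 4.2.** *The order $|D|$ is invertible in $K$.*

*Proof.* The normal affine monoid algebra $R$ is a subring, and an $R$-module direct summand, of a regular ring $\tilde R=K[\mathbb Z^a\oplus\mathbb N^b]$. To see this, split off the units of $N$ and embed the remaining factor by its facet normals. Then $N=L\cap(\mathbb Z^a\oplus\mathbb N^b)$, and discarding the monomials outside $L$ gives a retraction $\tilde R\to R$.

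The map $\tilde R\to\tilde R\otimes_RS$ is finite. It is injective, because it is surjective on spectra and $\tilde R$ is reduced. By Hochster's theorem it has an $\tilde R$-linear retraction. The composite
$$\phi:S\to\tilde R\otimes_RS\to\tilde R\to R$$
is $R$-linear and satisfies $\phi(1)=1$.

The extension of fraction fields is Galois with group $D$. Hence $\phi(h)=\mathrm{Tr}(sh)$ for a unique $s\in\operatorname{Frac}S$.

For every height one prime $\mathfrak p$ of $R$, the algebra $S_{\mathfrak p}$ is finite étale over $R_{\mathfrak p}$ by Lemma 4.1. Its trace form is therefore perfect, so $s\in S_{\mathfrak p}$. Every height one prime of $S$ lies over such a $\mathfrak p$, and $S$ is normal. Hence $s\in S$.

Now apply the $D$-invariant homomorphism $\eta:S\to K$, $x^m\mapsto1$, to the equation $1=\phi(1)=\sum_{d\in D} ds$. This gives $1=|D|\,\eta(s)$. ∎

Let $S^\circ=S\otimes_RK[L]$ and $X^\circ=\operatorname{Spec}S^\circ$. Thus $X^\circ$ is the preimage of the dense torus of $Y$.

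**Lemma 4.3.** *There is a lattice $L'$, containing $L$ with finite index, such that $S^\circ=K[L']$ as a $K[L]$-algebra. The monomials $u^l$, $l\in L'$, are eigenvectors of $D$. Taking their characters gives an isomorphism $L'/L\cong\mathrm{Hom}(D,K^\times)$. Moreover, $D$ is abelian.*

*Proof.* By Lemma 4.1 and purity, $X^\circ\to\operatorname{Spec}K[L]$ is a connected étale Galois cover with group $D$. By Lemma 4.2 and the theorem on covers of tori, it is an isogeny of tori. Its deck transformations are the translations by elements of its kernel. Take $L'$ to be the character lattice of $X^\circ$. ∎

This proves (a). We now compare the two monomial structures on $S$.

**Lemma 4.4.** *Condition (b) holds.*

*Proof.* Let $a\in A_0\cap\ker\nu$. Then $x^a$ is a unit of $S$, hence of $K[L']$. So it is a scalar multiple of some $u^l$, and is an eigenvector of $D$. This forces $da=a$ for all $d\in D$. Then $|D|a=\sum_d da=0$, so $a=0$. This proves injectivity.

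For surjectivity, note that $S$ is the integral closure of $K[N]$ in $\operatorname{Frac}K[L']$. Therefore $S=K[L'\cap\mathbb R_{\ge0}N]$. The ideals of the irreducible components of $X\setminus X^\circ$ are spanned by monomials $u^l$. So *each* of these components is $D$-stable.

Fix $i\in F$ and $d\in D$. Since $K[L']$ is factorial, we can write $X_i=\operatorname{div}f+Z$, where $f\in\operatorname{Frac}S$ and the divisor $Z$ is supported on $X\setminus X^\circ$. As $dZ=Z$, we get
$$\operatorname{div}\big(d(f)/f\big)=X_{di}-X_i .$$
Hence $d(f)/f$ is a unit of $K[A]$, say $d(f)/f=c\,x^a$ with $c\in K^\times$. Comparing divisors gives $\nu(a)=\varepsilon_{di}-\varepsilon_i$.

Finally, $\prod_{g\in D}g\big(d(f)/f\big)=1$. Therefore $\sum_g ga=0$, that is, $a\in A_0$. So $\nu(A_0)$ contains a generating set of $E_0$. ∎

## 5. Necessity over an arbitrary ring

Suppose that $k[M_+]^D\cong k[N]$. Pass to an algebraic closure of a residue field of $k$. Section 4 then shows that $N$ is a normal affine monoid and that (a) and (b) hold. It remains to prove (c).

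The rings $\mathbb Z[M_+]^D$ and $\mathbb Z[N]$ are finitely presented. So the isomorphism is defined over a finitely generated subring of $k$, and we may assume that $k$ is Noetherian. We identify $k[M_+]^D$ with $k[N]$. Lemma 4.2, applied at every maximal ideal, shows that $|D|$ and $e$ are units of $k$.

Let $k'=k[\zeta]$ be the quotient of the polynomial ring in one variable by the $e$-th cyclotomic polynomial. Put $U=(\mathbb Z/e)^\times$. Then $\operatorname{Spec}k'\to\operatorname{Spec}k$ is a $U$-torsor, where $j\in U$ acts by $\gamma_j(\zeta)=\zeta^j$. We must show that it has a section. We do this by constructing a locally constant equivariant map from $\operatorname{Spec}k'$ to a free $U$-set.

**The modules $J_\xi$.** Fix a surjective homomorphism $\chi:D\to\mathbb Z/e$. For a ring homomorphism $\xi:k'\to\Lambda$, put
$$S^\circ_\Lambda=\Lambda[M_+]\otimes_{\Lambda[N]}\Lambda[L],\qquad 
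J_\xi=\{f\in S_\Lambda^\circ:\ d(f)=\xi(\zeta)^{\chi(d)}f\ \text{ for all }d\in D\}.$$
The ring $S_\Lambda^\circ$ is finite over its ring of $D$-invariants, which is $\Lambda[L]$. The module $J_\xi$ is the image of the idempotent $|D|^{-1}\sum_d\xi(\zeta)^{-\chi(d)}d$. Hence it is a $\Lambda[L]$-direct summand of $S^\circ_\Lambda$, and its formation commutes with base change.

**The invariant $\lambda$.** Suppose that $\Lambda=K$ is an algebraically closed field. By Lemma 4.3, $J_\xi=u^{l'}K[L]$, where $l'$ has order exactly $e$ in $L'/L$. So every generator $f$ of $J_\xi$ satisfies
$$f^e=c\,u^l,\qquad c\in K^\times,\quad l\in el'+eL .$$
Define $\lambda(\xi)=l+eL$. This is an element of order $e$ in $L/eL$, and it does not depend on $f$.

It is also unchanged when $K$ is enlarged, so it depends only on the prime ideal $\ker\xi$. Thus $\lambda$ is a function on $\operatorname{Spec}k'$. For a positive integer $j$ prime to $e$, the element $f^j$ generates $J_{\xi\circ\gamma_j}$. Therefore
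$$\lambda(\xi\circ\gamma_j)=j\,\lambda(\xi).\tag{5.1}$$

**The function $\lambda$ is locally constant.** Since $k'$ is Noetherian, it suffices to show that $\lambda(\mathfrak p)=\lambda(\mathfrak q)$ whenever $\mathfrak p\subsetneq\mathfrak q$. Choose a discrete valuation ring $\Lambda$ and a map $\xi:k'\to\Lambda$ whose generic and closed points lie over $\mathfrak p$ and $\mathfrak q$.

The ring $S^\circ_\Lambda$ is a normal domain, finite over the factorial ring $\Lambda[L]$. It is therefore a reflexive $\Lambda[L]$-module, and so is its summand $J_\xi$. The geometric generic fibre shows that $J_\xi$ has rank one. A reflexive module of rank one over a Noetherian factorial domain is free.

Let $f$ be a generator of $J_\xi$. Its images generate the corresponding modules on both geometric fibres. On the generic fibre, we see that $f^e\in\Lambda[L]$ consists of a single term $c\,u^l$. On the closed fibre, we see that $c$ has nonzero residue. So $\lambda(\mathfrak p)=l+eL=\lambda(\mathfrak q)$.

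**Conclusion.** The group $U$ acts freely on the set of elements of order $e$ in $L/eL$. Choose a set of orbit representatives, and let $\Omega\subseteq\operatorname{Spec}k'$ be its preimage under $\lambda$. Then $\Omega$ is open and closed. By (5.1), $\operatorname{Spec}k'$ is the disjoint union of the $U$-translates of $\Omega$.

Hence $\Omega$ maps isomorphically onto $(\operatorname{Spec}k')/U=\operatorname{Spec}k$. This gives a $k$-algebra map $k'\to k$, which proves (c). Theorem A is proved. ∎

**Proof of Corollary B.** If $G=W$, conditions (a)–(c) hold trivially. If $G\neq W$ and (c) holds, then $k$ has a primitive $\ell$-th root of unity for each prime $\ell\mid e$. This is impossible for $k=\mathbb Z$, where no prime is invertible.

Conversely, suppose $k$ has a primitive $\ell$-th root of unity for a prime $\ell$. Take $M=A=\mathbb Z^\ell\oplus\mathbb Z^\ell$ and $G=\{\pm1\}^{2\ell}\rtimes C_\ell$, where $C_\ell$ shifts the coordinates of both summands cyclically.

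An element outside $\{\pm1\}^{2\ell}$ acts nontrivially on both summands, so it is not a reflection. Thus $W=\{\pm1\}^{2\ell}$, $D=C_\ell$, $M_+=\mathbb N^{2\ell}$, and $\nu$ is the identity. Conditions (a)–(c) hold, although $G\ne W$. ∎

## 6. The classification for lattices

Now let $M=A$. Let $Q^\vee=\mathbb Z\Phi^\vee\subseteq A^*$ be the coroot lattice. The crystallographic group $\Gamma=A^*\rtimes G$ acts affinely on $V^*$. Let $\Gamma_r$ be the subgroup generated by its affine reflections.

**Theorem C.** *The algebra $k[A]^G$ is a semigroup algebra if and only if $k$ has a primitive $e$-th root of unity and the following equivalent conditions hold.*

1. *$D$ is abelian, $A^W=A^G$, and $\varpi_{d\alpha}-\varpi_\alpha\in A$ for all $d\in D$ and $\alpha\in\Delta$.*
2. *$G/W$ is abelian and $G$ acts trivially on $A^*/Q^\vee$.*
3. *$\Gamma/\Gamma_r$ is abelian.*

*When $A^G=0$, the pairs $(A,G)$ satisfying these conditions are exactly those obtained as follows. Take a reduced root system $\Psi$, with root lattice $Q(\Psi)$ and weight lattice $P(\Psi)$, and an abelian group $H$ of automorphisms of its Dynkin diagram. Put $G=W(\Psi)\rtimes H$, and take any lattice $A$ with*
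$$Q(\Psi)+\sum_{h\in H}(h-1)P(\Psi)\ \subseteq\ A\ \subseteq\ P(\Psi).\tag{6.1}$$

*Proof.* Here $F=\Delta$ and $\nu=(\alpha^\vee)_{\alpha\in\Delta}$. Over $\mathbb R$, the map $\nu$ has kernel $V^W$ and sends $\varpi_\alpha$ to $\varepsilon_\alpha$.

*Condition (1) is equivalent to (a) and (b).* The space $A_0\otimes\mathbb R$ is the sum of the nontrivial isotypic components of $D$ in $V$. So $\nu$ is injective on $A_0$ if and only if $D$ fixes $V^W$ pointwise, that is, $A^W=A^G$. In that case $A_0\otimes\mathbb R\subseteq V'$, and the unique preimage of $\varepsilon_{d\alpha}-\varepsilon_\alpha$ in $A_0\otimes\mathbb R$ is $\varpi_{d\alpha}-\varpi_\alpha$. This proves the equivalence.

*(1) ⇔ (2).* The group $W$ always acts trivially on $A^*/Q^\vee$. The space $(A^*/Q^\vee)\otimes\mathbb R$ is dual to $V^W$. So each of (1) and (2) implies that $D$ fixes $V^W$ pointwise. Assuming this, every $f\in A^*$ satisfies
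$$f\circ d-f=\sum_{\alpha\in\Delta}f(\varpi_{d\alpha}-\varpi_\alpha)\,\alpha^\vee .$$
This lies in $Q^\vee$ for all $f$ exactly when all the vectors $\varpi_{d\alpha}-\varpi_\alpha$ lie in $A$.

*(2) ⇔ (3).* The affine reflections in $\Gamma$ are the pairs $(f,s)$ with $s$ a reflection and $sf=-f$. Since coroots are primitive, the last condition means $f\in\mathbb Z\alpha^\vee$. Hence $\Gamma_r=Q^\vee\rtimes W$ and
$$\Gamma/\Gamma_r=(A^*/Q^\vee)\rtimes(G/W).$$
This group is abelian exactly when (2) holds.

*The parametrization.* If $A^G=0$ and (1) holds, take $\Psi=\Phi$ and $H=D$. Conversely, assume (6.1). Then $W\supseteq W(\Psi)$, so $G/W$ is abelian. The group $G$ acts trivially on $P(\Psi)/A$, and hence on the dual finite group $A^*/\mathbb Z\Psi^\vee$. Every coroot of $\Psi$ is an integer multiple of an element of $\Phi^\vee$. So $G$ acts trivially on the quotient $A^*/Q^\vee$, and (2) holds. ∎

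**Corollary 6.1.** *If $G\ne1$ contains no reflections, then $k[A]^G$ is not a semigroup algebra over any $k$. This applies to every nontrivial finite subgroup of $\mathrm{SL}(A)$, and so to every nontrivial $G$ of odd order.*

*Proof.* Here $A^W=A\neq A^G$. ∎

This contains the fixed point free theorem of [L1] and the example in [L1, §4.4], with no restriction on the characteristic.

**Corollary 6.2.** *In rank at most 3 there are, up to isomorphism, exactly two pairs $(A,G)$ with $G\neq W$ for which $k[A]^G$ is a semigroup algebra over some $k$. They are given by $G=\{\pm1\}^3\rtimes C_3$ acting on $\mathbb Z^3$ and on its sublattice of vectors with even coordinate sum. In both cases the condition on $k$ is that it have a primitive cube root of unity.*

*Proof.* By (1), $D$ fixes $V^W$ pointwise, so it permutes $\Delta$ faithfully. No element of $D$ acts as a transposition of $\Delta$, since it would then be a reflection. If $D\ne1$, this forces $|\Delta|=3$ and $D=C_3$.

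The only Dynkin diagram with three nodes and such a symmetry is $A_1^3$. Then $P=\mathbb Z^3$ and the root lattice is $2\mathbb Z^3$, so (6.1) leaves exactly the two stated lattices. Both satisfy the criterion with $e=3$. They are not isomorphic, since $A^*/Q^\vee$ has order 1 for the first and order 2 for the second. ∎

**Example 6.3.** Let $n\ge4$. Let $G=S_{n+1}\times\{\pm1\}$ act on a lattice $A$ between the root lattice and the weight lattice $P$ of type $A_n$. The only reflections in $G$ are the transpositions. The group $D$ has order 2 and acts as $-1$ on $P/A$.

So $k[A]^G$ is a semigroup algebra if and only if $2P\subseteq A$ and $2\in k^\times$. In particular, $A=P$ answers Lorenz's question negatively over every field of characteristic different from 2. The root lattice never gives a semigroup algebra, so the property is not determined by the representation $A\otimes\mathbb Q$.

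## 7. Projective toric varieties

Let $k$ be a field and let $A\neq0$. By a toric variety we mean the variety of a fan over $k$. Let $\Pi\subset V$ be a $G$-stable rational polytope of full dimension, with projective toric variety $X_\Pi$. Crowley, Gong and Simpson proved that $X_\Pi/W\cong X_{\Pi\cap C}$. The next theorem decides the question for every $G$.

**Theorem D.** *The quotient $X_\Pi/G$ is isomorphic to a toric variety if and only if $D$ is abelian, $D$ acts trivially on $\mathrm{Cl}(X_{\Pi\cap C})$, and $k$ has a primitive $e$-th root of unity.*

*Proof.* Let $M\subset A\oplus\mathbb Z$ be the monoid of lattice points in the cone over $\Pi\times\{1\}$, graded by the last coordinate. Then $Y=X_\Pi/G$ equals $\operatorname{Proj}k[M]^G$.

Replacing $\Pi$ by a multiple, we may assume that $\Pi\cap C$ is a lattice polytope and that $k[M]^G$ is generated in degree one. Being normal, this ring then equals $\bigoplus_{j\ge0}H^0(Y,\mathcal O(j))$.

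If $Y$ is toric, then $\mathcal O(1)$ is the sheaf of a torus-invariant divisor. Its section ring $k[M]^G$ is therefore a semigroup algebra, and (a)–(c) hold for $M$. Conversely, suppose (a)–(c) hold. The isomorphisms of Sections 2 and 3 preserve the grading, so $Y\cong\operatorname{Proj}k[M']$ is toric.

It remains to interpret (b). We have $(A\oplus\mathbb Z)_0=A_0$. The restriction of $\nu$ to $A$ is given by the primitive facet normals of $\Pi\cap C$. It is thus the first map in the exact sequence
$$0\to A\to\mathbb Z^F\to\mathrm{Cl}(X_{\Pi\cap C})\to0$$
of [CLS, Theorem 4.1.3]. So (b) holds if and only if $E_0\subseteq\nu(A)$. This says that $D$ acts trivially on the class group. ∎

## 8. Arbitrary finite automorphism groups of $\mathbb C[A]$

Over $\mathbb C$, criterion (3) of Theorem C extends to actions that also rescale the monomials. In this section, $G$ is any finite group of $\mathbb C$-algebra automorphisms of $\mathbb C[A]$.

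Identify the torus with $V^*_{\mathbb C}/A^*$, and $x^a$ with the function $\exp(2\pi\sqrt{-1}\,a)$. Automorphisms permute the units $cx^a$, so they lift to affine maps of $V^*_{\mathbb C}$ with linear part in $\mathrm{GL}(A^*)$. Let $\Gamma$ be the group of all lifts of elements of $G$.

The induced affine action of $G$ on imaginary parts has a fixed point. After a translation, $\Gamma$ is therefore a crystallographic group on $V^*$. Let $\Gamma_r$ be the subgroup generated by its affine reflections.

**Theorem E.** *$\mathbb C[A]^G$ is a semigroup algebra if and only if $\Gamma/\Gamma_r$ is abelian.*

*Proof.* Dividing the torus by the translations in $G$ changes neither $\Gamma$ nor the invariant ring. So we may assume that $A^*$ is the full translation subgroup of $\Gamma$. Put $Y=\operatorname{Spec}\mathbb C[A]^G$.

*Necessity.* Remove from $V^*_{\mathbb C}$ the fixed spaces of all elements of $\Gamma$ other than the identity and the reflections. These spaces form a locally finite family and have codimension at least 2. The remaining set $\Omega$ is thus connected.

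Every stabilizer in $\Omega$ is trivial or generated by one reflection. Hence $Y_0=\Omega/\Gamma$ is a smooth Zariski open subset of $Y$ whose complement has codimension at least 2. Moreover, $\Omega/\Gamma_r\to Y_0$ is a connected covering with group $\Gamma/\Gamma_r$.

If $\mathbb C[A]^G$ is a semigroup algebra, then $Y$ contains a dense open torus $T'$. Removing a subvariety of codimension at least 2 does not change its fundamental group, so $\pi_1(T'\cap Y_0)$ is abelian. This group surjects onto $\pi_1(Y_0)$, which surjects onto $\Gamma/\Gamma_r$.

*Sufficiency.* The commutators of a reflection with translations give nonzero translations in $\Gamma_r$ perpendicular to its mirror. So $\Gamma_r$ acts as an affine Weyl group on the span of these directions, and trivially on the orthogonal complement [Bo, VI, §2.5].

Move the origin to a special point. Then $\Gamma_r=\mathbb Z\Psi^\vee\rtimes W(\Psi)$ for a reduced root system $\Psi$ in a subspace of $V$. The mirrors are the hyperplanes $\alpha=n$, with $\alpha\in\Psi$ and $n\in\mathbb Z$.

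Use the notation $\rho$, $P$, $\varpi_\alpha$ and $o(\cdot)$ of Section 2 for $\Psi$. Put $B=\rho(A)\oplus P$, which contains $A$. By Bourbaki's theorem on exponential invariants [Bo, VI, §3.4],
$$\mathbb C[B]^{\Gamma_r}=\mathbb C[\rho(A)]\,[\,o(\varpi_\alpha):\alpha\text{ simple}\,]$$
is a polynomial ring over $\mathbb C[\rho(A)]$.

Write $\gamma\in\Gamma$ as a linear map $g$ followed by translation by $v$. Since $\gamma$ normalizes $\Gamma_r$, the point $v$ is special, so all roots take integer values on $v$. It follows that $g$ preserves the set of mirrors, and hence preserves $\Psi$. In particular $\Gamma$ acts on $\mathbb C[B]$. The invariants of the translations $A^*$ are $\mathbb C[A]$, so $\mathbb C[B]^\Gamma=\mathbb C[A]^G$.

The map $g$ permutes the orbit sums $o(\varpi_\alpha)$. Translation by $v$ multiplies each of them by a root of unity of order dividing $[P:\mathbb Z\Psi]$. So $\Gamma/\Gamma_r$ acts on their linear span through a finite group.

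Now assume that $\Gamma/\Gamma_r$ is abelian. Commutators with translations give $(g-1)A^*\subseteq\mathbb Z\Psi^\vee$. Hence $g$ fixes $\rho(A)$ pointwise, and every $x^b$ with $b\in\rho(A)$ is an eigenvector of $\Gamma$.

Choose a basis $z_1,\dots,z_r$ of eigenvectors in the span of the $o(\varpi_\alpha)$. The monomials $x^bz^n$, with $b\in\rho(A)$ and $n\in\mathbb N^r$, form a basis of $\mathbb C[B]^{\Gamma_r}$ consisting of eigenvectors. The invariant ones form a monoid, which is a basis of $\mathbb C[A]^G$. ∎
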